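\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sing}{\mathrm{Sing}\,}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\unit}{\mathrm{unit}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\title{Surface singularities of quasi-ordinary topological type: discriminant, shears and classification
\footnotetext{2020 {\it Mathematics Subject Classification:\/} Primary 32S25; Secondary 32S50, 32S15.\\
Key words and phrases: quasi-ordinary singularity, embedded topological type, characteristic exponents, discriminant.}}
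\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Lipman and Gau determined when two irreducible quasi-ordinary surfaces in $\bC^3$ have the same embedded topological type. We determine all the surface germs, quasi-ordinary or not, that have the oriented embedded topological type of such a surface. They are exactly the germs obtained from quasi-ordinary surfaces by an explicit meromorphic shear. Then we give an arithmetic condition on the characteristic exponents which is necessary and sufficient for all these germs to be quasi-ordinary. It fails for $z^5=x^2y$, so being quasi-ordinary is not a topological property.
\end{abstract}

\section{Introduction}

Every plane branch has a Puiseux expansion, and its characteristic exponents describe its whole topological class. In higher dimension such expansions exist for {\em quasi-ordinary} hypersurfaces \cite{Jung}. Lipman \cite{Lipman} and Gau \cite{Gau86,Gau88} proved that two irreducible quasi-ordinary hypersurfaces have the same embedded topological type if and only if their normalized characteristic exponents agree. The same information is carried by the semigroup (\cite{GP}, \cite{PP}) and, as Garc\'{\i}a Barroso and Gwo\'zdziewicz showed in \cite{GBG}, by the Newton polytope of the discriminant of $f-V$. These theorems compare germs already known to be quasi-ordinary, and the criteria that recognize a quasi-ordinary equation (\cite{ACLM}, \cite{GBG}, \cite{MS}) refer to a projection fixed in advance. They do not tell us which germs belong to the topological class of a quasi-ordinary singularity.

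As far as we know, this question has been studied only for the product of a plane branch and a line, where it is a special case of L\^e's conjecture on surfaces whose link is a sphere. Fern\'andez de Bobadilla \cite{Bobadilla} proved that conjecture for surfaces containing a smooth curve. Portilla Cuadrado \cite{Portilla} has reduced it to three cases and announces a proof of those. We use neither result.

In this paper we answer the question for all irreducible quasi-ordinary surfaces. Two surface germs in $(\bC^3,0)$ are called {\em topologically equivalent} if a homeomorphism of $(\bC^3,0)$ maps one onto the other and preserves the orientation of their smooth parts.

The main result is Theorem~\ref{main}: a surface germ is topologically equivalent to an irreducible quasi-ordinary surface if and only if, in suitable coordinates, it is a {\em shear} of a quasi-ordinary surface with the same characteristic exponents. In the simplest case a shear is the image under a map
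\[
(x,y,z)\mapsto(x,\;y+\Xi(x,z),\;z),
\]
where $\Xi$ may have poles along $x=0$ but tends to zero along the surface. Thus the entire topological class has a normal form in fractional power series, as it does for plane branches.

Our starting point is the sequence of vectors $q_i$ which describes the Newton polytope of the discriminant in \cite{GBG}. We define these vectors along a singular curve, without a quasi-ordinary projection, and prove in Theorem~\ref{invariance} that they are linking numbers and hence topological invariants. From their values we deduce that the curve is smooth (Theorem~\ref{smooth}) and then construct a projection of the right degree (Theorem~\ref{coordinates}). The shear is read from the sections transversal to a second curve.

Finally, Theorem~\ref{test} gives an arithmetical test which decides whether a topological class consists of quasi-ordinary germs only. For instance $z^5+xz^3=x^2y$ is topologically equivalent to $z^5=x^2y$ but admits no quasi-ordinary projection.

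We do not treat reducible germs, higher dimensions, or homeomorphisms that reverse the orientation of the surface.

\section{Quasi-ordinary surfaces}

In this section we fix notation and recall some results from \cite{Lipman}; see also \cite{PP}. We write $u=(u',u'')$ for $u\in\bQ^2$ and put $\epsilon=(0,1)$. The symbol $\leq$ denotes the componentwise order and $\preceq$ the lexicographic order.

Let $f\in\bC\{x,y\}[z]$ be an irreducible Weierstrass polynomial of degree $n\geq2$ whose discriminant is a monomial times a unit. A germ isomorphic to $Q=\{f=0\}$ is an {\em irreducible quasi-ordinary surface}. By the Abhyankar-Jung theorem $f$ has a root $\zeta\in\bC\{x^{1/n},y^{1/n}\}$. The differences of the roots are of the form $x^{\alpha_i}y^{\beta_i}\cdot\unit$, where the vectors $\lambda_i=(\alpha_i,\beta_i)$ satisfy $\lambda_1<\dots<\lambda_g$. They are the {\em characteristic exponents}. Put
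\[
M_0=\bZ^2,\quad M_i=M_{i-1}+\bZ\lambda_i,\quad M=M_g,\quad n_i=[M_i:M_{i-1}].
\]
Then $n_i\geq2$, $n=n_1\cdots n_g$, and every exponent $u$ of $\zeta$ belongs to $\bZ^2+\sum_{\lambda_i\leq u}\bZ\lambda_i$. Coordinates can be chosen so that the exponents are {\em normalized}: $(\alpha_1,\dots,\alpha_g)$ is lexicographically at least $(\beta_1,\dots,\beta_g)$, and $\alpha_1>1$ if $\beta_1=0$. We assume this unless otherwise stated.

\begin{Theorem}[Lipman, Gau \cite{Lipman,Gau86,Gau88}]\label{LG}
Irreducible quasi-ordinary surfaces with the same characteristic exponents are topologically equivalent. Conversely, topologically equivalent irreducible quasi-ordinary surfaces have the same normalized characteristic exponents.
\end{Theorem}

The normalization of $Q$ is the toric germ $Z$ whose functions are the convergent series in the monomials $t^u$, $u\in M\cap\bQ_{\geq0}^2$. Here $x=t^{(1,0)}$ and $y=t^{\epsilon}$. Let $D_1=\{t^{(1,0)}=0\}$ and $D_2=\{t^\epsilon=0\}$.

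For a meromorphic function $h\neq0$ on $Z$, let $v(h)\in M$ be its lexicographically smallest exponent. Let $o(h)$ be its order along $D_2$, normalized by $o(t^u)=u''$. If $h$ is holomorphic outside $D_1$, then
\begin{equation}\label{ov}
0\leq o(h)\leq v(h)'',\qquad\mbox{and}\qquad o(h)=v(h)''\ \Longrightarrow\ h=t^{v(h)}\cdot\unit .
\end{equation}
The complement of $D_1$ in a thin tube around $D_1\setminus\{0\}$ has as fundamental group the lattice $L$ dual to $M$, and $v(h)$ is the winding number of $h$, viewed as a linear form on $L$. So $v$ does not depend on the toric coordinates. Two functions of the form $t^{(1,0)}\cdot\unit$ and $t^\epsilon\cdot\unit$ can be made equal to $t^{(1,0)}$ and $t^\epsilon$ by a change of toric coordinates.

Let $j$ be the first index with $\beta_j>0$, and $j=g+1$ if there is none. Put
\[
N=n_1\cdots n_{j-1},\qquad x_1=x^{1/N},
\]
so that $M_{j-1}=\frac1N\bZ\times\bZ$. If $j\leq g$ we can write
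\begin{equation}\label{dec}
\zeta=p(x_1,y)+\theta,\qquad p\in\bC\{x_1,y\},\qquad \theta=t^{\lambda_j}\cdot\unit .
\end{equation}
The differences of the $N$ conjugates of $p$ are of the form $x^{\alpha_i}\cdot\unit$ with $i<j$.

Let $\Sigma_i\subset Q$ be the image of $D_i$. Then $\Sing Q\subset\Sigma_1\cup\Sigma_2$. The curve $\Sigma_1$ is smooth with coordinate $y$. It lies in $\Sing Q$ unless $g=1$ and $\lambda_1=(\frac1n,\frac1n)$, in which case $Q$ is the singularity $A_{n-1}$. The curve $\Sigma_2$ has multiplicity $N$ and uniformizing parameter $x_1$. For $j\leq g$ the transversal section of $Q$ at a general point of $\Sigma_2$ is given by $n/N$ Puiseux series $\theta(y)$, all of order $\beta_j$. Hence $\Sigma_2\subset\Sing Q$, except when $j=g+1$ or when $j=g$ and $\beta_g=1/n_g$.

\section{Shears}

In this section the exponents need not be normalized; we only assume $\alpha_1>0$.

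\begin{Definition}\label{shear}
Suppose that $j\leq g$ and fix a decomposition~(\ref{dec}). Let
\[
\Xi=\sum_{0\leq k<1/\beta_j}a_k(x_1)\,\theta^k ,
\]
where the $a_k$ are convergent Laurent series with $\ord_x\,a_k>-k\alpha_j$. The shear $Q_\Xi$ is the image of the map
\[
\bigl(x,\;\;y+\Xi,\;\;p(x_1,y+\Xi)+\theta\bigr):Z\longrightarrow\bC^3 .
\]
If $j=g+1$, the only shear of $Q$ is $Q$ itself.
\end{Definition}

The function $\Xi$ is holomorphic on $Z$ and vanishes on $D_1$. So the map is finite, and $Q_\Xi$ is an irreducible surface germ.

\begin{Lemma}\label{easy}
Every shear of $Q$ is topologically equivalent to $Q$.
\end{Lemma}

\begin{proof}
Regard $x_1,y,\theta$ as independent variables. Since $\alpha_i\leq\alpha_j$ for $i<j$, the map $(x_1,y,\theta)\mapsto(x_1^N,y,p(x_1,y)+\theta)$ is injective on
\[
W=\{\,|\theta|\leq\delta|x|^{\alpha_j}\,\}
\]
for small $\delta>0$. It identifies $W$ with a closed subset of $(\bC^3,0)$. On $W$ we have $|\Xi|=O(|x|^e)$ for some $e>0$. Let $\chi$ be a continuous function equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. The map
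\[
(x_1,y,\theta)\mapsto\bigl(x_1,\;y+\chi(|\theta|/|x|^{\alpha_j})\,\Xi(x_1,\theta),\;\theta\bigr)
\]
is a homeomorphism of $W$, whose inverse is obtained by changing the sign of $\Xi$. It is the identity on the boundary of $W$, which includes $W\cap\{x=0\}$, so it extends by the identity to $(\bC^3,0)$. As $\beta_j>0$, the germ $Q$ lies in the region $|\theta|\leq\frac{\delta}{2}|x|^{\alpha_j}$. Hence $Q$ is mapped onto $Q_\Xi$, holomorphically outside $x=0$.
\end{proof}

\section{The normalization}

From now until the end of Section~\ref{classification}, $S=\{F=0\}$ is a reduced surface germ and $\Phi:(\bC^3,Q)\to(\bC^3,S)$ is a topological equivalence. By Theorem~\ref{LG} we may take $\zeta=\sum_i t^{\lambda_i}$. Then $Q$ is invariant under complex conjugation.

The singular locus is a topological invariant \cite{ACampo}. Therefore $S$ is irreducible and $\Phi$ lifts to a homeomorphism from $Z$ to the normalization $Z_S$ of $S$. The local fundamental group $\Gamma$ of $Z_S$ is thus finite cyclic, and $Z_S=\bC^2/\Gamma$ by \cite{Mumford,Prill}.

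If $Q$ is $A_{n-1}$, then $S$ is a normal hypersurface and a cyclic quotient of order $n$, so it is $A_{n-1}$ too. We exclude this case until Section~\ref{classification}. Thus $\Sigma=\Phi(\Sigma_1)$ is a component of $\Sing S$. Let $\Omega$ be the standard volume form of $\bC^3$.

\begin{Lemma}\label{normalization}
After composing $\Phi$ with complex conjugation if necessary, there is a normalization $\nu:Z\to S$ with the following properties.
\begin{itemize}
\item[(i)] If $\Sigma_i\subset\Sing Q$, then $\nu^{-1}(\Phi(\Sigma_i))=D_i$. The degree of $D_i\to\Phi(\Sigma_i)$ and the equisingularity class of the transversal section are the same as for $Q$. Outside these curves $\nu$ is an embedding.
\item[(ii)] $\Phi$ induces the identity on $L$.
\item[(iii)] $\nu^*(\Omega/dF)=t^{-c}\cdot\unit\cdot d\log t^{(1,0)}\wedge d\log t^{\epsilon}$, with the same $c\in M$ as for $Q$.
\end{itemize}
\end{Lemma}

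\begin{proof}
Lift $\Phi$ to the covers $\bC^2$ of $Z$ and $Z_S$. The preimage of $\Sing S$ is a plane curve with the topological type of one or two coordinate axes. So it is smooth or a node, and its branches are $\Gamma$-invariant. Choose semi-invariant equations for them, and complete to a semi-invariant coordinate system if there is only one. This makes $Z_S$ toric, with the preimage of $\Sing S$ in the boundary.

The two rays in $L$ which define $Z$ are spanned by the meridian of $D_1$ and by a generator of the kernel of $L\to\pi_1(Z\setminus D_1)$. The same holds for $Z_S$, so $\Phi$ preserves both rays up to sign. Using complex conjugation we make the first sign positive. The second is then positive because $\Phi$ preserves the orientation of the surface. This identifies $Z_S$ with $Z$ and gives (ii).

At a general point of a singular curve, the pair $(\bC^3,S)$ is homeomorphic to the product of its transversal section and a disc. So $\Phi$ preserves the multivariable Alexander polynomial of the section, which determines its equisingularity class \cite{Yamamoto}. This gives (i).

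The form in (iii) has no zeros or poles over the smooth part of $S$. Its order along a curve lying over $\Sing S$ is minus the conductor exponent of the transversal section on the corresponding branch. Hence (iii) follows from (i).
\end{proof}

\section{The discriminant along a singular curve}

The definitions of this section apply to $S$ along $\Sigma$ and, in particular, to $Q$ along $\Sigma_1$. We do not yet know that $\Sigma$ is smooth. A {\em chart} is a map which in some coordinates of $\bC^3$ has the form
\[
(\xi,w,\eta)\mapsto(w^\mu,\;\sigma_1(w)+\xi,\;\sigma_2(w)+\eta),
\]
which restricts on the $w$-axis to a normalization of $\Sigma$, and which does not send the plane $\xi=0$ into $S$. It is an open embedding near the punctured $w$-axis. We write $F(\xi,w,\eta)$ for the pull-back of $F$, and define $m$ and $K$ by
\[
F(0,w,\eta)=\eta^m\bigl(w^K\cdot\unit+O(\eta)\bigr).
\]

Substitute $\xi=w^k\tilde\xi$ and $\eta=w^l\tilde\eta$ with $k\gg l\gg0$. Then $F$ becomes the product of a power of $w$, a unit and a Weierstrass polynomial of degree $m$ in $\tilde\eta$. The discriminant of this polynomial has the form $\tilde\xi^a(w^b\cdot\unit+O(\tilde\xi))$, so it becomes a monomial times a unit when $k$ is increased further. The polynomial is irreducible because $\nu^{-1}(\Sigma)$ is. Thus, near $\Sigma\setminus\{0\}$, the surface $S$ agrees with an irreducible quasi-ordinary surface whose lattice is the dual $M$ of $L$.

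In particular the winding number $v$ is defined for $\xi$, for $w$, and for the $m$ roots $\eta(\xi,w)$ and their differences. We have $v(w)=\epsilon$. Put $s=v(\xi)$, and let
\[
\tau_1\prec\dots\prec\tau_r
\]
be the values of $v$ on the differences of roots. We call them the {\em characteristic values} of the chart. Set
\[
\Lambda_0=\bZ s+\bZ\epsilon,\qquad \Lambda_i=\Lambda_{i-1}+\bZ\tau_i,\qquad \Lambda^*=\bZ\tau_1+\bZ\epsilon,
\]
\[
e_i=[M:\Lambda_i],\qquad d_i=[\Lambda_i:\Lambda_{i-1}]\geq2,\qquad d^*=[\Lambda_1:\Lambda^*]=d_1\tau_1'/s'.
\]
Then $\Lambda_r=M$ and $m=e_0=ns'$. Fix a root, and let $\zeta_i$ be the sum of those of its terms whose value lies in $\Lambda_i$. The first omitted term has value $\tau_{i+1}$. Finally define
\[
q_1=K\epsilon+m\tau_1,\qquad q_{i+1}=q_i+e_i(\tau_{i+1}-\tau_i),\qquad A_i=s+\tau_i+\mu\epsilon .
\]
Summing over the differences of roots gives $v(\partial F/\partial\eta)=q_r-\tau_r$. Since $\Omega$ is a unit times $w^{\mu-1}d\xi\wedge dw\wedge d\eta$, we get
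\begin{equation}\label{cformula}
c=q_r-A_r .
\end{equation}

\begin{Remark}
For the chart $(\xi,w,\eta)=(x,y,z)$ of $Q$, the $q_i$ are the vectors $q(B)$ attached in \cite{GBG} to the bars of the tree model. By Theorem 4.1 of that paper they are the inclinations of the edges of the Newton polytope of $\mathrm{Discr}_z(f-V)$.
\end{Remark}

We call a chart {\em good} if $d^*\geq2$. This holds whenever $s'\leq\tau_1'$. So general linear coordinates give a good chart.

\begin{Theorem}\label{invariance}
A good chart of $S$ and a good chart of $Q$ have the same number $r$, the same $e_i$, $q_i$ and $A_i$ for $1\leq i\leq r$, and the same unordered pair $\{\Lambda_0,\Lambda^*\}$.
\end{Theorem}

The proof uses the iterated torus structure described in \cite{PPknots}; the associated monodromies are studied in \cite{KM}. The pieces of this structure play the role of the Seifert pieces of an algebraic link \cite{EN}.

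\begin{proof}
{\em The group.} Let $U$ be a thin tube around $\Sigma\setminus\{0\}$, with radii depending continuously on $|w|$. Since $S$ is equisingular along $\Sigma\setminus\{0\}$, the group $G=\pi_1(U\setminus S)$ does not change when $U$ is shrunk. These tubes are cofinal among the neighborhoods of the punctured germ, so $\Phi$ induces an isomorphism between the groups $G$ of $Q$ and of $S$.

For the same reason this isomorphism preserves, up to conjugation, the peripheral subgroup $P$ given by the boundary of a tubular neighborhood of $(U\cap S)\setminus\Sigma$, together with its projection $P\to L$. It also preserves up to sign the winding number $\ell:G\to\bZ$ of the equation, since this generates $H^1(\bC^3\setminus S,\bZ)$. We will recover all the data from $G$, $P\to L$ and $\ell$. The sign of $\ell$ is then fixed by $q_r'>0$.

{\em Its structure.} The space $U\setminus(S\cup\{\xi=0\})$ is homotopy equivalent to its part over a small torus on which $|\xi|$ and $|w|$ are constant. Let $T_i$ be the cover of this torus whose fundamental group is the dual $L_i$ of $\Lambda_i$. The graphs of the $\zeta_i$ have nested tubular neighborhoods $V_0\supset\dots\supset V_r$, where $V_i$ is the product of $T_i$ and a disc with coordinate $\eta-\zeta_i$. Put
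\[
P_i=\pi_1(\partial V_i)=L_i\oplus\bZ\gamma_i,\qquad G_i=\pi_1(V_{i-1}\setminus V_i),
\]
where $\gamma_i$ is the meridian of $V_i$. Then $P_r=P$.

The piece $V_{i-1}\setminus V_i$ has the homotopy type of
\[
\{(t,\eta)\in T_{i-1}\times\bC:\ \eta^{d_i}\neq t^{d_i\tau_i}\}.
\]
The torus $T_i$ acts on this space by $\sigma\cdot(t,\eta)=(\sigma t,\sigma^{\tau_i}\eta)$, and the quotient is an annulus with one cone point of order $d_i$. So the orbits define the center $C_i\cong L_i$ of $G_i$, and $G_i/C_i=\bZ/d_i*\bZ$. Inside $P_i$, the groups $C_i$ and $C_{i+1}$ are the graphs of the linear forms $\tau_i$ on $L_i$ and $\tau_{i+1}$ on $L_{i+1}$. In particular they span different planes. Counting the roots according to their contact with a point of the piece, we find
\[
\ell|_{C_i}=K\epsilon+\sum_{k<i}(e_{k-1}-e_k)\tau_k+e_{i-1}\tau_i=q_i .
\]

Filling in $\{\xi=0\}$ kills an element of $P_0$ whose image in $P_0/C_1\cong\bZ$ is $\pm d^*$. From now on $G_1$ denotes the resulting quotient. The group $C_1$ injects into it, because $\ell$ and the winding number of $w$ separate the elements of every $C_i$. We have $G_1/C_1=\bZ/d_1*\bZ/d^*$. As $d_1,d^*\geq2$, the center of $G_1$ is still $C_1$, and $P_1$ injects into $G_1$. By van Kampen's theorem
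\[
G=G_1*_{P_1}G_2*_{P_2}\cdots*_{P_{r-1}}G_r .
\]

{\em Centralizers.} Let $G$ act on the tree of this amalgam \cite{Serre}, and put $C_{r+1}=1$. Call $G_1$ {\em dihedral} if $d_1=d^*=2$.

If $G_i$ is not dihedral, then $G_i/C_i$ is the group of a hyperbolic orbifold, whose cusp groups are the images of $P_i$ and, for $i>1$, of $P_{i-1}$. Hence an element of $G_i\setminus C_i$ fixes at most one edge at the vertex of $G_i$. If it lies in a conjugate of one of these peripheral groups, that conjugate is its centralizer in $G_i$.

If $G_1$ is dihedral, then $P_1$ has index two in it, and $G_1$ acts on $P_1$ by an involution $\iota$ with fixed group $C_1$. Moreover $\iota(C_2)\cap C_2\subset C_1$, because $\iota$ preserves $\ell$ and the winding number of $w$.

The normalizer of a subgroup preserves its fixed subtree. So we obtain:
\begin{itemize}
\item[(a)] The fixed subtree of $C_i$ is bounded and is centered at the vertex of $G_i$. Hence the centralizer of $C_i$ in $G$ is $G_i$.
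\item[(b)] If $G_i$ is not dihedral, then $P_i$ is its own normalizer, and $C_i\cup C_{i+1}$ is the set of elements of $P_i$ whose centralizer is larger than $P_i$.
\item[(c)] If $G_1$ is dihedral, then it is the normalizer of $P_1$.
\end{itemize}

{\em Recovering the data.} Suppose that we have recovered $P_i$, $\pm\gamma_i$, $C_{i+1}$ and the inclusion $L\subset L_i=P_i/\bZ\gamma_i$. This is the case for $i=r$. By (a), (b) and (c) we recover $C_i$ and $G_i$. This gives $q_i=\ell|_{C_i}$ and $e_i=[L_i:L]$. We have $i=1$ if and only if $G_i/C_i$ has finite abelianization.

Let $i>1$. An element of $G_i\setminus C_i$ whose centralizer is not contained in $G_i$ fixes an edge at the vertex of $G_i$. Its centralizer in $G_i$ is therefore conjugate in $G_i$ to $P_i$ or to $P_{i-1}$, and the elements of $C_{i-1}\setminus C_i$ give $P_{i-1}$. This determines $P_{i-1}$ up to conjugation in $G_i$. The quotient of $G_i$ by the normal closure of $\gamma_i$ is $\pi_1(V_{i-1})=L_{i-1}$. This determines the inclusion $L_i\subset L_{i-1}$ and the kernel $\bZ\gamma_{i-1}$ of $P_{i-1}\to L_{i-1}$. So the induction continues.

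For $i=1$, the maximal finite subgroups of $\bZ/d_1*\bZ/d^*$ form two conjugacy classes. Their preimages in $G_1$ are the fundamental groups of the tori $\{\eta=\zeta_0\}$ and $\{\xi=0\}$. As lattices containing $C_1=L_1$, they are dual to $\Lambda_0$ and $\Lambda^*$.

Finally, $A_r$ is determined by~(\ref{cformula}) and Lemma~\ref{normalization}, and $A_{i+1}-A_i=(q_{i+1}-q_i)/e_i$.
\end{proof}

For $Q$ we will use the following chart with $\mu=1$. We denote its $s$ and $\tau_1$ by $s_0$ and $\tau_0$.
\begin{equation}\label{table}
\begin{array}{l|c|c|c}
 &(\xi,w,\eta)& s_0&\tau_0\\ \hline
\alpha_1\geq1 &(x,y,z)&(1,0)&\lambda_1\\
1/n_1<\alpha_1<1&(z,y,x)&\lambda_1&(1,0)\\
\alpha_1=1/n_1&(z,y,x)&\lambda_1&(1,0)+\lambda_2-\lambda_1
\end{array}
\end{equation}
To check the last two rows, note that $\bZ\lambda_1+\bZ\epsilon$ has index $n_1\alpha_1$ in $M_1$. So it does not contain $v(x)$ in the second row. In the third row it equals $M_1$, and we have $\beta_1=\alpha_1$, $g\geq2$, $\alpha_2\geq\beta_2$ and $\alpha_2>\alpha_1$. There $v(x-z^{n_1}/y)=(1,0)+\lambda_2-\lambda_1\notin M_1$.

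In every row $s_0'\leq1\leq\tau_0'$, so the chart is good. Since $f(0,y,z)=z^n$ and $f(x,y,0)=t^{n\lambda_1}\cdot\unit$, every row has
\begin{equation}\label{mK}
(m,K)=ns_0 .
\end{equation}
In the first two rows $q_1=n\lambda_1$ and $A_1=\lambda_1+(1,1)$. In the third, $q_1=m(\tau_0+\epsilon)$ and $A_1=(\tau_0+\epsilon)+\lambda_1$. Thus in all cases $q_1''\leq q_1'$, and $A_1$ is a positive combination of $q_1$ and $(1,1)$. Hence
\begin{equation}\label{slope}
A_1''\,q_1'\;\geq\;A_1'\,q_1'' .
\end{equation}

\section{Smoothness of the singular curve}

The next proof adapts the argument by which Kawamata \cite{Kawamata} shows that minimal log canonical centers are normal. We use the local vanishing theorem: if $\pi:V\to(\bC^3,0)$ is a projective log resolution of an effective $\bQ$-divisor $\Delta$, then
\[
R^1\pi_*\cO_V\bigl(K_{V/\bC^3}-\lfloor\pi^*\Delta\rfloor\bigr)=0 .
\]
See \cite[Theorem 9.4.1]{Lazarsfeld}, and \cite{Nakayama} for the analytic setting.

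\begin{Theorem}\label{smooth}
The curve $\Sigma$ is smooth.
\end{Theorem}

\begin{proof}
Take a good chart of $S$, replace $\eta$ by $\eta-\zeta_0$, and write $\tau,q,A$ for $\tau_1,q_1,A_1$. By Theorem~\ref{invariance}, inequality~(\ref{slope}) holds for this chart. We will show that $w$ is the restriction to $\Sigma$ of a holomorphic function on $(\bC^3,0)$.

The completion of $\cO_{\bC^3,0}$ localized at the ideal of $\Sigma$ is $\bK[[\xi,\eta]]$, where $\bK$ is the field of meromorphic germs in $w$. Let $E$ be the prime divisor over $\Sigma$ given by the monomial valuation with weights $s'$ and $\tau'$. With these weights $F$ has order $q'$, and the log discrepancy is $A'$. Put
\[
\kappa_0=\frac{A'}{q'}=\frac1{e_1}\Bigl(\frac1{d_1}+\frac1{d^*}\Bigr),\qquad\mbox{so that}\qquad\frac1m<\kappa_0\leq\frac1{e_1}.
\]

Let $H$ be a reduced equation of the projection of $\Sigma$ to the plane of the first two coordinates. In the chart, $H=\xi\,(w^l\cdot\unit+O(\xi))$ for some $l$. Choose a rational number $\kappa\in(1/m,\kappa_0)$ close to $\kappa_0$, define $\kappa_1>0$ by $\kappa q'+\kappa_1s'=A'$, and put
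\[
\Delta=\kappa\,\dv F+\kappa_1\dv H .
\]
Let $\pi:V\to\bC^3$ be a projective log resolution of $\Delta$ on which $E$ appears. Then $E$ has coefficient $-1$ in $K_{V/\bC^3}-\pi^*\Delta$, and hence coefficient $0$ in
\[
B=K_{V/\bC^3}-\lfloor\pi^*\Delta\rfloor+E .
\]
By local vanishing, $\pi_*\cO_V(B)\to\pi_*\cO_E(B)$ is onto. Also $\pi_*\cO_V(B)\subset\cO_{\bC^3}$, since the positive part of $B$ is exceptional. The map $E\to\Sigma$ factors through the normalization of $\Sigma$, so $w$ is a function on $E$. It remains to prove that $w$ is a section of $\cO_E(B)$.

Let $\vartheta$ be the residue on $E$ of the multivalued form $\Omega/(F^\kappa H^{\kappa_1})$. Its divisor is $(K_{V/\bC^3}-\pi^*\Delta+E)|_E$, whose round-up is $B|_E$. If $w\vartheta$ is square integrable, then all coefficients of $\dv w+\dv\vartheta$ exceed $-1$, and so $\dv w+B|_E\geq0$.

Integrability can be checked on a finite cover of a dense open subset of $E$. Substitute $\xi=R^{s'}w^{s''}$ and $\eta=u\,R^{\tau'}w^{\tau''}$. Then $E$ corresponds to $R=0$, with coordinates $(w,u)$. Up to units and terms of higher order in $R$,
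\[
F=R^{q'}w^{q''}\prod_{k=1}^m(u-b_k(w)),\qquad H=R^{s'}w^{s''+l},\qquad
\Omega=R^{A'}w^{A''}\frac{dR}{R}\wedge\frac{dw}{w}\wedge du .
\]
As $w\to0$, the $b_k(w)$ tend to $d_1$ distinct limits, $e_1$ of them to each limit. Therefore
\[
|w\vartheta|\asymp|w|^{\delta}\prod_k|u-b_k(w)|^{-\kappa}\,|dw\wedge du|,\qquad
\delta=A''-\kappa q''-\kappa_1(s''+l).
\]
Since $\kappa e_1<1<\kappa m$, the integral of $\prod_k|u-b_k(w)|^{-2\kappa}$ over $u\in\bC$ is bounded independently of $w$; near each limit this follows from H\"older's inequality. As $\kappa\to\kappa_0$, the number $\delta$ tends to $A''-A'q''/q'$, which is nonnegative by~(\ref{slope}). So $\delta>-1$ for $\kappa$ close to $\kappa_0$, and $w\vartheta$ is square integrable.
\end{proof}

\section{Construction of the projection}

\begin{Theorem}\label{coordinates}
There are coordinates $(x,y,z)$ such that $\Sigma$ is the $y$-axis and, on $S$,
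\[
v(x)=(1,0),\qquad v(y)=\epsilon .
\]
In these coordinates $S$ is defined by a Weierstrass polynomial of degree $n$ in $z$. The first characteristic value of the chart $(x,y,z)$ is $\lambda_1$. If $\alpha_1\neq1/n_1$, its characteristic values are $\lambda_1,\dots,\lambda_g$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{smooth} there are coordinates $(\phi,y,\psi)$ with $\Sigma=\{\phi=\psi=0\}$. We may assume that $v(\phi)$ is the smallest value of $v$ on the ideal $(\phi,\psi)$. Then $(\phi,y,\psi)$ is a good chart.

The terms of the root $\psi(\phi,y)$ of value smaller than $\tau_1$ form a polynomial in $\phi$ with coefficients meromorphic in $y$. Subtract its holomorphic part from $\psi$. After this change,
\begin{equation}\label{alternative}
v(\psi)=\tau_1\qquad\mbox{or}\qquad v(\psi)=i\,v(\phi)-l\epsilon\quad\mbox{with } i\geq2,\ l\geq1 .
\end{equation}
Here $i=1$ is excluded by the minimality of $v(\phi)$.

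Compare this chart with~(\ref{table}). By Theorem~\ref{invariance} the pairs $\{\Lambda_0,\Lambda^*\}$ and the vectors $A_1$ agree. So for some integer $k$
\[
\{v(\phi),\tau_1\}=\{s_0+k\epsilon,\;\tau_0-k\epsilon\}.
\]

If $\alpha_1=1$, then $0<\beta_1<1$ and these two vectors are $(1,k)$ and $(1,\beta_1-k)$. The smaller one is $v(\phi)$, whose second coordinate is nonnegative. Hence $k=0$ and $v(\phi)=(1,0)$.

Let $\alpha_1\neq1$. Then $s_0'<\tau_0'$, so $v(\phi)=s_0+k\epsilon$. We have $k\geq0$ because $s_0''<1$. The invariance of $q_1$ and~(\ref{mK}) give $m=ns_0'$ and $K=n(s_0''+ks_0')$ for our chart.

Write $F(0,y,\psi)=\psi^mF_1(y,\psi)$. Let $C$ be the divisor of $\phi$ on $Z$ with the component $D_1$ removed. Then $\nu_*C$ is the cycle $\{F_1=0\}$ in the plane $\phi=0$, so the intersection number $(C\cdot\psi)$ equals $K$. The order of $\psi$ along $D_1$ gives
\[
(C\cdot\psi)\geq v(\psi)'\,(C\cdot t^{(1,0)}).
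\]
The number $(C\cdot t^{(1,0)})$ counts the zeros of $\phi$ on a nearby fiber of $t^{(1,0)}$. This fiber is mapped with degree $n$ onto a disc by $t^\epsilon$, so the argument principle gives $(C\cdot t^{(1,0)})=n\,v(\phi)''$. Altogether
\begin{equation}\label{key}
s_0''+ks_0'\;\geq\;v(\psi)'\,(s_0''+k).
\end{equation}

If $\alpha_1>1$, then $s_0=(1,0)$, and $v(\psi)'>1$ by~(\ref{alternative}). So~(\ref{key}) gives $k=0$ and $v(\phi)=(1,0)$. Thus for $\alpha_1\geq1$ we take $(x,z)=(\phi,\psi)$.

If $\alpha_1<1$, then $s_0=\lambda_1$ with $0<\beta_1\leq\alpha_1$, and $v(\psi)'\geq\min(1,2\alpha_1)$ by~(\ref{alternative}). For $k\geq1$ we have
\[
\frac{\beta_1+k\alpha_1}{\beta_1+k}<\min(1,2\alpha_1),
\]
which contradicts~(\ref{key}). So $k=0$, and~(\ref{key}) now says that $v(\psi)'\leq1$. In the first case of~(\ref{alternative}) we get $v(\psi)=\tau_0=(1,0)$, because $\tau_0'>1$ in the third row of~(\ref{table}). In the second case
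\[
0\leq v(\psi)''=i\beta_1-l\leq i\alpha_1-1=v(\psi)'-1\leq0,
\]
so again $v(\psi)=(1,0)$. We take $(x,z)=(\psi,\phi)$; then $v(z)=\lambda_1$.

In all cases $x=t^{(1,0)}\cdot\unit$ by~(\ref{ov}), so $S\cap\{x=0\}=\Sigma$. Hence $F(0,y,z)=z^m\cdot\unit$, and the chart $(x,y,z)$ has $K=0$ and $m=n$. If $\alpha_1<1$, its first characteristic value is $v(z)=\lambda_1$. If $\alpha_1\neq1/n_1$, the chart $(x,y,z)$ is good for both $S$ and $Q$. Then the $q_i$ and $e_i$ agree by Theorem~\ref{invariance}, and therefore so do the characteristic values.
\end{proof}

\section{Classification theorem}\label{classification}

\begin{Theorem}\label{main}
Let $Q$ be an irreducible quasi-ordinary surface with normalized characteristic exponents $\lambda_1,\dots,\lambda_g$. A surface germ $S\subset(\bC^3,0)$ is topologically equivalent to $Q$ if and only if, in suitable coordinates, it is a shear of a quasi-ordinary surface with characteristic exponents $\lambda_1,\dots,\lambda_g$.
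\end{Theorem}

\begin{proof}
The condition is sufficient by Theorem~\ref{LG} and Lemma~\ref{easy}. For the converse, the case of $A_{n-1}$ has already been settled. Otherwise take the coordinates of Theorem~\ref{coordinates}, and toric coordinates with $x=t^{(1,0)}$.

If $j=g+1$, all characteristic values have second coordinate zero. The lexicographically first monomial of the discriminant is then a power of $x$, so the discriminant is a power of $x$ times a unit. Thus $S$ is quasi-ordinary with exponents $\lambda_1,\dots,\lambda_g$. From now on $j\leq g$. The first $j$ characteristic values are $\lambda_1,\dots,\lambda_j$.

{\em The series $p$.} Let $p$ be the sum of the terms of the root $z(x,y)$ of value smaller than $\lambda_j$. It is a polynomial in $x_1$ with coefficients meromorphic in $y$. These coefficients have no poles. Otherwise, subtracting from $z$ all the terms before the first polar one would give a holomorphic function on $Z$ violating~(\ref{ov}). Hence $\theta=z-p(x_1,y)$ is holomorphic on $Z$ and $v(\theta)=\lambda_j$.

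The conjugates of $p$ differ by $x^{\alpha_i}\cdot\unit$ with $i<j$. Below we will move from $\theta$ to $p$ some series in $x_1,y$ of $x$-order greater than $\alpha_j$. This affects neither these differences nor $v(\theta)$.

{\em The shear.} Put $(h_1,h_2)=(\theta,y)$ if $\beta_j<1$, and $(h_1,h_2)=(y,\theta)$ otherwise. Let
\[
\rho=v(h_2)''/v(h_1)''=\max(\beta_j,1/\beta_j).
\]
We claim that, after subtracting from $h_1$ a power series in $x_1$ of $x$-order greater than $v(h_1)'$, we have
\begin{equation}\label{claim}
h_1=t^{v(h_1)}\cdot\unit\qquad\mbox{and}\qquad
o\Bigl(h_2-\sum_{0\leq k<\rho}a_k(x_1)h_1^k\Bigr)\geq v(h_2)''
\end{equation}
for some convergent Laurent series $a_k$.

Suppose first that $\Sigma_2\subset\Sing Q$. By the statement on degrees in Lemma~\ref{normalization}, $x_1$ is a uniformizing parameter of $\nu(D_2)$. So $h_1|_{D_2}$ is a power series in $x_1$. Its $x$-order exceeds $v(h_1)'$ because $v(h_1)''>0$. Subtract it from $h_1$.

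The functions $h_1,h_2$ are coordinates on the plane $x=\mathrm{const}$ at a general point of $\nu(D_2)$. The section of $S$ by this plane is equisingular to the corresponding section of $Q$. Comparing the multiplicities of the branches gives $o(h_1)\geq\min(1,\beta_j)=v(h_1)''$. The first part of~(\ref{claim}) now follows from~(\ref{ov}). In particular the line $h_1=0$ is transversal to the section.

The contacts between Puiseux roots with respect to a transversal coordinate are equisingularity invariants, and for $Q$ they are all at least $\rho$. So all the roots $h_2(h_1)$ have the same part of order less than $\rho$, and this part is a polynomial. Its coefficients are, inductively, the restrictions to $D_2$ of the functions $(h_2-\sum_{i<k}a_ih_1^i)/h_1^k$. They are meromorphic and depend only on $x_1$. This proves the claim in this case.

Suppose now that $\Sigma_2\not\subset\Sing Q$. Then $j=g$, $\beta_g=1/n_g$, $h_1=\theta$, and $M$ has the basis $(1/N,0)$, $\lambda_g$. On the cover $\bC^2$ of $Z$, the semi-invariant function $\theta/x^{\alpha_g}$ can be taken as the second coordinate. This changes $D_2$, which is allowed because $\nu$ is an embedding outside $D_1$. Now $\theta=t^{\lambda_g}$, and expanding $y$ in the monomials $x_1^i\theta^k$ proves the claim.

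Let $h$ be the function in the second part of~(\ref{claim}). The values of $h_2$ and of the nonzero terms $a_kh_1^k$ have pairwise different second coordinates, and that of $h_2$ is the largest. So $v(h)$ is the smallest of these values. But $v(h)''\geq o(h)\geq v(h_2)''$ by~(\ref{ov}). Hence
\[
h=t^{v(h_2)}\cdot\unit\qquad\mbox{and}\qquad v(a_kh_1^k)'>v(h_2)'\ \mbox{ for all } k .
\]

If $\beta_j<1$, put $\Xi=\sum a_k\theta^k$ and move the series subtracted from $h_1=\theta$ to $p$. If $\beta_j\geq1$, let $\Xi$ be the series subtracted from $h_1=y$ and move $\sum a_kh_1^k$ to $p$. In both cases $\Xi$ has the form required in Definition~\ref{shear}, and
\[
\theta=t^{\lambda_j}\cdot\unit,\qquad \tilde y:=y-\Xi=t^\epsilon\cdot\unit .
\]
Choose toric coordinates with $x=t^{(1,0)}$ and $\tilde y=t^\epsilon$. Then
\begin{equation}\label{param}
\nu=\bigl(x,\;\tilde y+\Xi,\;p(x_1,\tilde y+\Xi)+\theta\bigr).
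\end{equation}

{\em The quasi-ordinary surface.} Put $\zeta^*=p(x_1,\tilde y)+\theta$. Let $\sigma\neq1$ be an element of the Galois group of the cover $(x,\tilde y):Z\to\bC^2$.

If $\sigma$ moves $x_1$, then $\sigma\zeta^*-\zeta^*=x^{\alpha_i}\cdot\unit$ for some $i<j$. If $\sigma$ fixes $x_1$, then $\sigma\zeta^*-\zeta^*=\sigma\theta-\theta$. By~(\ref{param}), a zero of this function has the same image under $\nu$ as its translate by $\sigma$. Outside $D_1\cup D_2$ the group acts freely and $\nu$ is injective, so there is no such zero there. Hence $\sigma\theta-\theta$ is a monomial times a unit.

It follows that $\zeta^*$ defines a quasi-ordinary surface $Q^*$ with lattice $M$, whose first $j$ exponents are $\lambda_1,\dots,\lambda_j$. By~(\ref{param}), $S=Q^*_\Xi$. By Lemma~\ref{easy}, $Q^*$ is topologically equivalent to $S$, and hence to $Q$.

If $\alpha_1>\beta_1$, the exponents of $Q^*$ are normalized, so they are $\lambda_1,\dots,\lambda_g$ by Theorem~\ref{LG}. If $\alpha_1=\beta_1$, then $j=1$ and $\ord_x\,a_k>-k\beta_1>-1$. The shear is then a holomorphic change of coordinates, so $S$ is itself quasi-ordinary. Its normalized exponents are $\lambda_1,\dots,\lambda_g$, again by Theorem~\ref{LG}.
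\end{proof}

\begin{Corollary}
Every surface germ topologically equivalent to an irreducible quasi-ordinary surface is joined to a quasi-ordinary surface by a topologically trivial family.
\end{Corollary}

\begin{proof}
Use the family $Q^*_{\sigma\Xi}$, $0\leq\sigma\leq1$. The homeomorphisms of Lemma~\ref{easy} depend continuously on $\sigma$.
\end{proof}

\section{Arithmetical test of quasi-ordinariness}

\begin{Theorem}\label{test}
Let $Q$ be an irreducible quasi-ordinary surface with normalized characteristic exponents $(\alpha_i,\beta_i)$, $1\leq i\leq g$. Every surface germ topologically equivalent to $Q$ is quasi-ordinary if and only if one of the following holds:
\begin{itemize}
\item[(i)] $\beta_1=\dots=\beta_g=0$;
\item[(ii)] $\beta_1>0$, and there is no integer $k\leq n-2$ with $1/\alpha_1<k<1/\beta_1$.
\end{itemize}
\end{Theorem}

\begin{proof}
In case (i) there are no nontrivial shears, and Theorem~\ref{main} applies.

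Assume (ii). Then $j=1$, and a shear is a change of coordinates as soon as all the $a_k$ are holomorphic. The coefficient $a_k$ can have a pole only if $1/\alpha_1<k<1/\beta_1$. Since $1/\beta_1\leq n$, this leaves only $k=n-1$, which forces $g=1$ and $\beta_1=1/n$.

In that case we return to the proof of Theorem~\ref{main}. There $y$ is a power series in $x^{1/n}$ and $u=\theta/x^{\alpha_1}$ which equals $u^n\cdot\unit$ for $x=0$. So the equation $\partial^{n-1}y/\partial u^{n-1}=0$ has a unique solution $\theta=b(x)$. By uniqueness $b\in\bC\{x\}$, and $\ord\,b>\alpha_1$. Moving $b$ from $\theta$ to $p$ makes $a_{n-1}=0$. So (ii) is sufficient.

Now suppose that (i) and (ii) both fail. Take $\zeta=\sum t^{\lambda_i}$ and $p=\sum_{i<j}t^{\lambda_i}$. Put $\Xi=x_1$ if $j>1$. If $j=1$, put $\Xi=z^k/x$, where $k\leq n-2$ and $1/\alpha_1<k<1/\beta_1$. We show that $S=Q_\Xi$ is not quasi-ordinary.

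Suppose that it is. Then it has a normalized quasi-ordinary projection, with exponents $\lambda_1,\dots,\lambda_g$ by Theorem~\ref{LG}. The curve $\Sigma=S\cap\{x=0\}$ is a smooth component of $\Sing S$. So it is the curve $\Sigma_1$ of this projection, or its curve $\Sigma_2$ with $N=1$. In either case one of the two components of the projection, say $Y$, restricts to a coordinate on $\Sigma$. For some toric structure on $Z$ with $D_1$ as first boundary curve, $Y$ is the monomial of exponent $\epsilon$. Consequently:
\begin{itemize}
\item[(a)] if $\Sigma_2\subset\Sing Q$, then $Y$ vanishes on $Z$ exactly along $D_2$, so $o(Y)=1$;
\item[(b)] otherwise, $Y$ has a single zero, of multiplicity $n_g$, on each disc $x_1=\mathrm{const}\neq0$ of $Z$.
\end{itemize}
By the implicit function theorem, $Y$ is a unit times the second ambient coordinate minus some $\varphi\in\bC\{x,z\}$ with $\varphi(0)=0$. Dropping the unit, we have on $Z$
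\[
Y=t^\epsilon+\Xi-\varphi(x,z).
\]

Let $j>1$. Then $\alpha_1>1$, so $x$ divides $\varphi(x,z)$ on $Z$. Hence $Y=t^\epsilon+x_1\cdot\unit$. This function does not vanish along $D_2$, and its zeros on $x_1=\mathrm{const}\neq0$ are simple. This contradicts both (a) and (b).

Let $j=1$. The coefficient of $z^k$ in $z^k/x-\varphi(x,z)$ is nonzero, so $o(Y)\leq k\beta_1<1$. This contradicts (a). In case (b), $Q$ is the surface $z^n=x^ay$ with $a\geq2$, and
\[
x^aY=z^n+x^{a-1}z^k-x^a\varphi(x,z).
\]
The Weierstrass polynomial in $z$ of this series is congruent to $z^n+x^{a-1}z^k$ modulo $x^a$. Its roots are $o(|x|^{a/n})$, so they are the zeros of $Y$ on the disc $x=\mathrm{const}$. By (b) the polynomial is $(z-b(x))^n$. Since $k\leq n-2$, the coefficient of $z^{n-1}$ shows that $x^a$ divides $b$. The coefficient of $z^k$ then gives a contradiction.
\end{proof}

\begin{Example}
Let $a\geq b\geq1$ and $\gcd(n,a,b)=1$. The topological class of $z^n=x^ay^b$ consists of quasi-ordinary germs if and only if no integer $k\leq n-2$ satisfies $n/a<k<n/b$. This holds when $a=b$, when $b\geq n$, and when $n=2$.
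\end{Example}

\begin{Example}
For $z^5=x^2y$ we may take $k=3$. The shear $\Xi=z^3/x$ gives the surface $z^5+xz^3=x^2y$. It is topologically equivalent to $z^5=x^2y$, and it is not quasi-ordinary in any coordinates.
\end{Example}

\begin{Example}
The images of
\[
(u,w)\mapsto(u^2,\;w^2,\;u^3+u^4w^3)\qquad\mbox{and}\qquad(u,w)\mapsto(u^2,\;w^2+u,\;u^3+u^4w^3)
\]
are topologically equivalent. The first is quasi-ordinary with exponents $(\frac32,0)$, $(2,\frac32)$, and its singular locus consists of a line and a cusp. The second is its shear by $\Xi=x^{1/2}$, and both of its singular curves are smooth.
\end{Example}

\end{document}
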